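\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage{algorithm,algpseudocode}
\usepackage[round]{natbib}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newcommand{\p}{\bm{p}}
\newcommand{\q}{\bm{q}}
\newcommand{\y}{\bm{y}}
\newcommand{\z}{\bm{z}}
\newcommand{\w}{\bm{w}}
\newcommand{\s}{\bm{s}}
\newcommand{\e}{\bm{e}}
\newcommand{\Aa}{\bm{a}}
\newcommand{\Bb}{\bm{b}}
\newcommand{\Dd}{\bm{d}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\prob}{\mathbb{P}}
\newcommand{\Hh}{\mathcal{H}}
\newcommand{\K}{\mathcal{K}}

\newtheorem{assumption}{Assumption}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}

\title{Online Linear Programming: A Short Proof of\\ Dual Convergence and Logarithmic Regret}
\author{Claude}
\date{Autonomous unpublished manuscript}

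\begin{document}
\maketitle

\begin{abstract}
We consider online linear programming (OLP) with $n$ columns drawn i.i.d.\ from an unknown distribution and with coefficients of either sign. Li and Ye proved that their action-history-dependent learning algorithm has regret $O(\log n\log\log n)$, and later analyses reached $O(\log n)$ through empirical process theory. We give a short, self-contained proof of the $O(\log n)$ bound for the same algorithm under the original assumptions. It has two steps. First, we test the optimality of a sampled dual price at one lattice point, halfway to the population price. Together with a union bound, this gives dual convergence at mean-square rate $1/n$, in a form that applies to capacities chosen after seeing the data. Second, one quadratic potential, weighted by the number of remaining periods, controls the price errors, the risk of early depletion and the unused resources together. The only non-elementary result we quote is the bounded differences inequality.
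\end{abstract}

\section{Introduction}

Many sequential decision problems ask whether a request should be served now or its resources kept for later ones. Online linear programming (OLP) models this choice: the columns of a linear program arrive one at a time, and each variable is fixed when its column arrives \citep{awy}. A natural policy estimates resource prices from the columns seen so far and accepts a request when its reward exceeds its priced consumption.

\citet{ly} proposed to recompute these prices in every period from the \emph{remaining} capacity. Their main theorem (Theorem~5 there) bounds the regret of this action-history-dependent algorithm by $O(\log n\log\log n)$. The analysis faces two obstacles. The capacity and the sampled dual problem depend on the same data, so a convergence result for a fixed capacity is not enough. Also, price errors move the capacity, which in turn moves the later prices. In this paper we remove each obstacle with one short argument.

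\subsection{Key Results and Main Contributions}

\textbf{Dual convergence from one test point.} A minimizer of a convex function satisfies a linear inequality at every other feasible point. We use this inequality only at the midpoint between the sampled and the population price, rounded down to a lattice. The sample then matters only through its noise at lattice points. Allowing a little more noise at points far from the initial population price makes the union bound a convergent Gaussian sum, so no logarithm is lost. The resulting Theorem~\ref{thm:dual} holds for all admissible capacities simultaneously. It needs no chaining, peeling, symmetrization or VC bound.

\textbf{One potential for the constraint process.} We multiply the squared deviation of the average remaining capacity by the number of remaining periods. Since this weight falls by one in each period, the potential has a negative drift term that absorbs the feedback from the prices (Proposition~\ref{prop:drift}). Summing the drift bounds every component of the regret. Binding and non-binding constraints are treated in the same calculation, and there is no recursion to solve and no tail bound on the capacity process.

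\textbf{Regret bound for OLP.} Theorem~\ref{thm:main} gives worst-case regret $O(\log n)$ under the hypotheses of Theorem~5 of \citet{ly}, and therefore implies that theorem. It allows signed coefficients, non-binding constraints and any choice among optimal dual solutions. Their dual convergence theorem (Theorem~1 there) also follows, without its logarithmic factors. These rates in $n$ are already known; our contribution is the proof.

\subsection{Literature Review}

The closest work analyzes the same re-solving scheme. \citet{ly} obtain dual convergence from a uniform second-order expansion over the layered covering of \citet{huber}. They then solve a nonlinear recursion for the binding constraints and bound the non-binding ones separately. \citet{bray} proves the $O(\log n)$ bound, and a matching lower bound, under somewhat different assumptions. He controls the prices uniformly in the capacity by treating the dual subgradient as an empirical process. He controls the capacity by a martingale concentration inequality combined with an induction on the drift. \citet{ma} reach $O(\log n)$ for a broader class of regularized problems, using localized Rademacher complexity or a partition argument. Bray's uniform convergence result and its proof underlie later work on batching \citep{xgy} and on nonstationary inputs \citep{xu}.

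Another line of work changes the algorithm or the information available. \citet{lyu} attains $O(\log n)$ for packing problems with a first-order method, under conditions at the initial price only, by analyzing the two halves of the horizon separately. For a known distribution, \citet{jmz} and \citet{cw} obtain polylogarithmic regret without non-degeneracy.

Several of our ingredients are borrowed. The test inequality in Lemma~\ref{lem:minty} is the variational inequality of \citet{minty}. Locating a convex minimizer from a nearby point is standard in statistics \citep{hp}, and subtracting a penalty that grows with distance follows the offset method of \citet{lrs}. That re-solving makes the average capacity nearly a martingale goes back to \citet{jk}. The Lipschitz bound on population prices, the Lagrangian regret decomposition and the use of squared capacity deviations all come from \citet{ly}; we prove the versions we need. We have not found the rounded midpoint argument or the weighted potential argument in earlier analyses of this algorithm.

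\section{Problem Formulation}

The underlying linear program is
\begin{equation}\label{eq:primal}
R_n^*=\max\Big\{\sum_{j=1}^n r_jx_j\;:\;\sum_{j=1}^n\Aa_jx_j\le n\Dd,\quad 0\le x_j\le 1\Big\},
\end{equation}
where $r_j\in\R$ and $\Aa_j,\Dd\in\R^m$. The orders $(r_j,\Aa_j)$ are i.i.d.\ from an unknown distribution $\mathcal P$. In period $t$, a policy $\bm\pi$ sees $(r_t,\Aa_t)$ and fixes $x_t$. It must keep the remaining capacity $\Bb_t=n\Dd-\sum_{j\le t}\Aa_jx_j$ nonnegative. Its revenue is $R_n(\bm\pi)=\sum_t r_tx_t$, and its worst-case regret is
$$\Delta_n(\bm\pi)=\sup_{\mathcal P\in\Xi}\E\big[R_n^*-R_n(\bm\pi)\big].$$
The family $\Xi$ is specified in Section~\ref{sec:basics}. The vector $\Dd$ stays fixed as $n$ grows.

\subsection{Notations}

\begin{itemize}
\item $\|\cdot\|$ is the Euclidean norm, $I(\cdot)$ is the indicator function, and vector inequalities are coordinatewise.
\item $(r,\Aa)$ is a generic order, and $\Hh_t$ is the history of the first $t$ periods.
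\item $\Dd_t=\Bb_t/(n-t)$ is the average remaining capacity, for $0\le t<n$.
\item $\Omega_d=(\underline d,\bar d)^m$ with $0<\underline d<\bar d$, and $\Omega_p=\{\p\ge\bm0:\|\p\|_1\le\bar r/\underline d\}$, where $\bar r$ bounds the rewards.
\item $\delta=\min_i\min\{d_i-\underline d,\ \bar d-d_i\}$ is the distance from $\Dd$ to the boundary of $\Omega_d$.
\end{itemize}

\section{Dual Convergence}

For a capacity vector $\y\ge\bm0$, define the sampled and population dual objectives
$$f_{\y,t}(\p)=\y^\top\p+\frac1t\sum_{j=1}^t(r_j-\Aa_j^\top\p)^+,\qquad f_{\y}(\p)=\y^\top\p+\E(r-\Aa^\top\p)^+ .$$
Minimizers are always taken over $\p\ge\bm0$. The optimal dual prices $\p_n^*$ of \eqref{eq:primal} are the minimizers of $f_{\Dd,n}$. For $\y\in\Omega_d$, let $\p^*(\y)$ be a minimizer of $f_{\y}$, and put $\p^*=\p^*(\Dd)$. The sampled and expected consumption at price $\p$ are
$$G_t(\p)=\frac1t\sum_{j=1}^t\Aa_jI(r_j>\Aa_j^\top\p),\qquad G(\p)=\E\big[\Aa I(r>\Aa^\top\p)\big].$$

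\subsection{Assumptions and Basics}\label{sec:basics}

The next two assumptions are Assumptions 1 and 3 of \citet{ly}, except that we do not need $n>m$.

\begin{assumption}[Boundedness and linear capacity]\label{as:1}
The orders are i.i.d., $|r|\le\bar r$ and $\|\Aa\|\le\bar a$ almost surely for constants $\bar r,\bar a>0$, and $\Dd\in\Omega_d$.
\end{assumption}

\begin{assumption}[Non-degeneracy]\label{as:2}
There are constants $\lambda_{\min},\lambda,\mu>0$ such that:
\begin{itemize}
\item[(a)] The eigenvalues of $\E[\Aa\Aa^\top]$ are at least $\lambda_{\min}$.
\item[(b)] For every $\y\in\Omega_d$ and $\p\in\Omega_p$, with $\q=\p^*(\y)$, almost surely
$$\lambda|\Aa^\top(\p-\q)|\le\big|\prob(r>\Aa^\top\p\mid\Aa)-\prob(r>\Aa^\top\q\mid\Aa)\big|\le\mu|\Aa^\top(\p-\q)|.$$
\item[(c)] For every $\y\in\Omega_d$ and every $i$, $p_i^*(\y)=0$ if and only if $y_i>G_i(\p^*(\y))$.
\end{itemize}
\end{assumption}

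Let $\Xi$ be the family of distributions satisfying both assumptions with given constants, and set
$$\kappa=\lambda\lambda_{\min},\qquad L=\mu\bar a^2 .$$
We use optimality only through the following lemma. Its inequality evaluates the consumption at a test point $\z$ of our choice and not at the minimizer. Ties $r_j=\Aa_j^\top\p$ and multiple minimizers therefore need no special treatment.

\begin{lemma}\label{lem:minty}
Under Assumption~\ref{as:1}, if $\p$ minimizes $f_{\y,t}$, then $\y^\top\p\le\bar r$ and
\begin{equation}\label{eq:minty}
\big(\y-G_t(\z)\big)^\top(\z-\p)\ge0\qquad\text{for all }\z\ge\bm0 .
\end{equation}
In particular, $\|\p\|_1<\bar r/\underline d$ when $\min_iy_i>\underline d$. The same holds with $f_{\y}$ and $G$ in place of $f_{\y,t}$ and $G_t$.
\end{lemma}

Define the binding set $I_B=\{i:p_i^*>0\}$, its complement $I_N$, and the cone of non-binding surpluses
$$\K=\{\w\ge\bm0:\ w_i=0\text{ for all }i\in I_B\}.$$
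Proposition~\ref{prop:basic} contains all that we use about the population problem.

\begin{proposition}\label{prop:basic}
Let Assumptions~\ref{as:1} and \ref{as:2}(a,b) hold. Let $\y\in\Omega_d$, $\q=\p^*(\y)$ and $\s(\y)=\y-G(\q)$.
\begin{itemize}
\item[(a)] For all $\p\in\Omega_p$,
$$\|G(\q)-G(\p)\|\le L\|\p-\q\|,\qquad\big(G(\q)-G(\p)\big)^\top(\p-\q)\ge\kappa\|\p-\q\|^2 .$$
In particular, $\kappa\le L$.
\item[(b)] $\s(\y)\ge\bm0$ and $\s(\y)^\top\q=0$.
\item[(c)] $\|\p^*(\y')-\p^*(\y)\|\le\|\y'-\y\|/\kappa$ for all $\y'\in\Omega_d$.
\item[(d)] If Assumption~\ref{as:2}(c) also holds, then $\s(\y)\in\K$ and $\q$ is orthogonal to $\K$.
\end{itemize}
Parts (a) and (b) use Assumption~\ref{as:2}(b) only at the given $\y$.
\end{proposition}

\subsection{Dual Convergence}

Consider the finite lattice $\mathcal Z_t=\Omega_p\cap t^{-1/2}\mathbb Z^m$, and let $\omega_t=2\sqrt{m/t}$. The first of the next two propositions is deterministic. It bounds the error of a sampled price by the noise at a single point of $\mathcal Z_t$. The vector $\w$ in its statement allows any surplus of the resources whose price is zero.

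\begin{proposition}[Midpoint test]\label{prop:mid}
Let Assumptions~\ref{as:1} and \ref{as:2}(a,b) hold. Let $\y\in\Omega_d$ and $\q=\p^*(\y)$, let $\w\ge\bm0$ satisfy $\w^\top\q=0$, and let $\p$ minimize $f_{\y+\w,t}$. Round each coordinate of $(\p+\q)/2$ down to a multiple of $t^{-1/2}$, and call the result $\z$. Then $\z\in\mathcal Z_t$ and
$$\|\p-\q\|\le2\|\z-\q\|+\omega_t,\qquad\kappa\|\z-\q\|\le L\omega_t+2\|G_t(\z)-G(\z)\| .$$
\end{proposition}

The point $\z$ depends on the data, so we need to bound the noise on the whole lattice. A plain union bound would cost a factor $\log t$ in mean square. An allowance proportional to $\|\z-\p^*\|$ avoids this cost.

\begin{proposition}[Noise on the lattice]\label{prop:noise}
Under Assumption~\ref{as:1}, for $\eta>0$ and $t\ge1$, the random variable
$$\xi_t=\max_{\z\in\mathcal Z_t}\big(\|G_t(\z)-G(\z)\|-\eta\|\z-\p^*\|\big)^+$$
satisfies $\E\xi_t^2\le\bar a^2(6+4m\log A)/t$, where $A=1+\sqrt{2\pi}\,\bar a/\eta$.
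\end{proposition}

Taking $\eta$ small and substituting one proposition into the other gives the convergence result.

\begin{theorem}\label{thm:dual}
Under Assumptions~\ref{as:1} and \ref{as:2}(a,b), for each $t\ge1$ there is a function $\zeta_t\ge0$ of the first $t$ orders with $\E\zeta_t^2\le C_1m/t$, where $C_1$ depends only on $\bar a,\kappa,L$, such that almost surely
\begin{equation}\label{eq:dual}
\|\p-\p^*(\y)\|\le\frac{\kappa}{4L}\|\p^*(\y)-\p^*\|+\zeta_t
\end{equation}
simultaneously for all $\y\in\Omega_d$, all $\w\ge\bm0$ with $\w^\top\p^*(\y)=0$, and all minimizers $\p$ of $f_{\y+\w,t}$. In particular,
$$\E\|\p_n^*-\p^*\|^2\le\frac{C_1m}{n},$$
and this last bound needs Assumption~\ref{as:2}(b) only at $\y=\Dd$.
\end{theorem}

Since $\zeta_t$ does not depend on $\y$ or $\w$, both may be chosen after seeing the data. The first term on the right of \eqref{eq:dual} is what we pay for the simple union bound. Its coefficient is small enough for the potential of the next section to absorb it.

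\section{Learning Algorithm for OLP}

\subsection{Policy, Constraint Process, and Stopping Time}\label{sec:process}

Algorithm~\ref{alg} is Algorithm 3 of \citet{ly}. Its minimizer exists because the objective is piecewise linear, convex and nonnegative on the orthant. Any rule based on the history may select among the minimizers.

\begin{algorithm}[ht]
\caption{Action-history-dependent learning algorithm}\label{alg}
\begin{algorithmic}[1]
\State Set $\Bb_0=n\Dd$ and $\p_1=\bm0$
\For{$t=1,\dots,n$}
\State Set $x_t=1$ if $r_t>\Aa_t^\top\p_t$ and $\Aa_t\le\Bb_{t-1}$; otherwise set $x_t=0$
\State Set $\Bb_t=\Bb_{t-1}-\Aa_tx_t$
\State If $t<n$, set $\Dd_t=\Bb_t/(n-t)$ and let $\p_{t+1}$ minimize $f_{\Dd_t,t}$
\EndFor
\end{algorithmic}
\end{algorithm}

From now on both assumptions are in force. A surplus of a non-binding resource does no harm, so we leave it out when measuring how far $\Dd_t$ is from $\Dd$. For $0\le t<n$, define $\e_t$ by
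$$e_{it}=\begin{cases}d_{it}-d_i,&i\in I_B,\\ \min\{d_{it}-d_i,\,0\},&i\in I_N.\end{cases}$$
Then
\begin{equation}\label{eq:split}
\Dd_t=\Dd+\e_t+\w_t\ \text{ with }\ \w_t\in\K,\qquad\|\e_t\|=\operatorname{dist}(\Dd_t-\Dd,\K).
\end{equation}
With $k_0=\lceil\bar a/\underline d\rceil$, our potential and stopping time are
$$V_t=(n-t)\|\e_t\|^2,\qquad\tau=\min\{t\ge0:\ \|\e_t\|\ge\delta\ \text{ or }\ n-t\le k_0\}.$$
Thus $V_0=0$ and $\tau\le n-1$. Whichever of the two conditions holds at time $\tau$,
\begin{equation}\label{eq:tau}
n-\tau\le k_0+V_\tau/\delta^2 .
\end{equation}
For $t<\tau$ we have $\Dd+\e_t\in\Omega_d$. Every coordinate of $\Dd_t$ then exceeds $\underline d$, and every coordinate of $\Bb_t$ exceeds $k_0\underline d\ge\bar a$. The next order therefore fits. Together with Lemma~\ref{lem:minty}, this gives
\begin{equation}\label{eq:free}
\p_{t+1}\in\Omega_p\quad\text{and}\quad x_{t+1}=I(r_{t+1}>\Aa_{t+1}^\top\p_{t+1})\qquad\text{for }t<\tau .
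\end{equation}

\subsection{Upper Bound for OLP Regret}

The following consequence of weak duality is a variant of Theorem 2 of \citet{ly}. The first term charges the price errors before $\tau$. The second charges the orders and the resources that remain at $\tau$.

\begin{theorem}\label{thm:upper}
For the policy $\bm\pi$ of Algorithm~\ref{alg} and every $\mathcal P\in\Xi$,
$$\E\big[R_n^*-R_n(\bm\pi)\big]\le L\,\E\sum_{t=0}^{\tau-1}\|\p_{t+1}-\p^*\|^2+C_2\,\E\big[n-\tau+V_\tau\big],$$
where $C_2=3\bar r+(\bar a+1)\bar r/\underline d$.
\end{theorem}

\subsection{Regret of the Action-History-Dependent Learning Algorithm}

If the algorithm used the population price for its current capacity, then $\E\|\e_t\|^2$ would grow only by a variance term of order $(n-t)^{-2}$ per period. The sampled price adds a bias. The decreasing weight in $V_t$ contributes $-\|\e_t\|^2$, which pays for the part of this bias that is proportional to $\|\e_t\|$. To cover the first period, set $\zeta_0=\bar r/\underline d$.

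\begin{proposition}[Drift]\label{prop:drift}
On the event $\{t<\tau\}$,
\begin{align}
\|\p_{t+1}-\p^*\|&\le\frac2\kappa\|\e_t\|+\zeta_t,\label{eq:price}\\
\E[V_{t+1}\mid\Hh_t]&\le V_t-\frac14\|\e_t\|^2+4L^2\zeta_t^2+\frac{4\bar a^2}{n-t-1}.\label{eq:drift}
\end{align}
\end{proposition}

The two error terms in \eqref{eq:drift} are of order $1/t$ and $1/(n-t)$ in expectation, so each sums to $O(\log n)$. This bounds $\E V_\tau$ and $\E\sum_{t<\tau}\|\e_t\|^2$, and through them everything in Theorem~\ref{thm:upper}.

\begin{theorem}\label{thm:main}
Under Assumptions~\ref{as:1} and \ref{as:2}, the policy $\bm\pi$ of Algorithm~\ref{alg} satisfies
$$\Delta_n(\bm\pi)\le C\,m\log n\qquad\text{for all }n\ge2,$$
where $C$ depends only on $\bar r,\bar a,\underline d,\kappa,L$ and $\delta$.
\end{theorem}

\section{Discussions and Open Questions}

The constant in Theorem~\ref{thm:main} is uniform over $\Xi$. It involves neither the smallest positive coordinate of $\p^*$ nor the smallest non-binding slack. It does involve the margin $\delta$, as does the proof of \citet{ly}, whose neighborhood of $\Dd$ must lie inside $\Omega_d$. The factor $m$ is not the whole dependence on the dimension, because $\lambda_{\min}\le\bar a^2/m$ forces $L/\kappa\ge m$.

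We leave two questions. First, Proposition~\ref{prop:mid} uses regularity at the moving price $\p^*(\y)$. Is there an equally short analysis of Algorithm~\ref{alg} under conditions at $\p^*$ alone, as in the setting of \citet{lyu}? Second, the variables $\zeta_t$ have sub-Gaussian tails. Can an exponential version of the potential turn this into a high-probability regret bound?

\appendix
\section*{Appendices}

\section{Proofs for Section 3}

\subsection{Proof of Lemma~\ref{lem:minty}}

\begin{proof}
We have $\y^\top\p\le f_{\y,t}(\p)\le f_{\y,t}(\bm0)\le\bar r$, which also gives the bound on $\|\p\|_1$. For any order,
$$(r-\Aa^\top\p)^+\ge(r-\Aa^\top\p)I(r>\Aa^\top\z)=(r-\Aa^\top\z)^++I(r>\Aa^\top\z)\,\Aa^\top(\z-\p).$$
Averaging over the sample gives $(\y-G_t(\z))^\top(\z-\p)\ge f_{\y,t}(\z)-f_{\y,t}(\p)\ge0$. Taking expectations instead proves the population version.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:basic}}

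\begin{proof}
(a) Let $D=\prob(r>\Aa^\top\q\mid\Aa)-\prob(r>\Aa^\top\p\mid\Aa)$, so that $G(\q)-G(\p)=\E[\Aa D]$. The upper bound in Assumption~\ref{as:2}(b) gives the first inequality. Since $D$ has the sign of $\Aa^\top(\p-\q)$, the lower bound gives $\E[D\,\Aa^\top(\p-\q)]\ge\lambda\E[(\Aa^\top(\p-\q))^2]\ge\kappa\|\p-\q\|^2$. Cauchy--Schwarz then yields $\kappa\le L$.

(b) By Lemma~\ref{lem:minty}, $\|\q\|_1<\bar r/\underline d$, so increasing $q_i$ by a small $\theta>0$ gives a point $\z\in\Omega_p$. The population version of \eqref{eq:minty} reads $y_i-G_i(\z)\ge0$. Letting $\theta\to0$ and using (a), we get $s_i(\y)\ge0$. If $q_i>0$, decreasing $q_i$ gives $s_i(\y)\le0$ in the same way.

(c) Let $\q'=\p^*(\y')\in\Omega_p$. By (a) and (b),
$$\kappa\|\q'-\q\|^2\le(\y-\y')^\top(\q'-\q)-\s(\y)^\top\q'-\s(\y')^\top\q\le\|\y-\y'\|\,\|\q'-\q\| .$$

(d) By (a) and (c), the functions $p_i^*(\cdot)$ and $s_i(\cdot)$ are continuous on $\Omega_d$. By Assumption~\ref{as:2}(c), the open sets $\{\y:p_i^*(\y)>0\}$ and $\{\y:s_i(\y)>0\}$ partition $\Omega_d$. As $\Omega_d$ is connected, one of them is empty. Evaluating at $\Dd$ shows that $s_i(\cdot)\equiv0$ for $i\in I_B$ and $p_i^*(\cdot)\equiv0$ for $i\in I_N$.
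\end{proof}

\subsection{Proof of Proposition~\ref{prop:mid}}

\begin{proof}
By Lemma~\ref{lem:minty}, $\p,\q\in\Omega_p$. Since $\bm0\le\z\le(\p+\q)/2$, we have $\z\in\mathcal Z_t$. Let $\bm v=2\z-\p-\q$, so that $\|\bm v\|\le\omega_t$. The identity $\p-\q=2(\z-\q)-\bm v$ gives the first inequality.

For the second, write $\rho=\|\z-\q\|$ and $\epsilon=\|G_t(\z)-G(\z)\|$. By Proposition~\ref{prop:basic}(b), the vector $\s=\y+\w-G(\q)$ is nonnegative and orthogonal to $\q$. Because we rounded down,
$$\s^\top(\z-\p)\le\tfrac12\s^\top(\q-\p)\le0 .$$
Now apply \eqref{eq:minty} at $\z$, and use $\z-\p=(\q-\z)+\bm v$ together with Proposition~\ref{prop:basic}(a):
\begin{align*}
0&\le\big(\y+\w-G_t(\z)\big)^\top(\z-\p)\\
&=\s^\top(\z-\p)+\big(G(\q)-G(\z)\big)^\top(\z-\p)+\big(G(\z)-G_t(\z)\big)^\top(\z-\p)\\
&\le-\kappa\rho^2+L\rho\,\omega_t+\epsilon(\rho+\omega_t).
\end{align*}
If $\rho>\omega_t$, dividing by $\rho$ gives $\kappa\rho\le L\omega_t+2\epsilon$. If $\rho\le\omega_t$, the same bound holds because $\kappa\le L$.
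\end{proof}

\subsection{Proof of Proposition~\ref{prop:noise}}

We use the bounded differences inequality \citep{mcd}. Let $X$ be a function of $t$ independent variables that changes by at most $c$ when any one of them changes. Then $\prob(X-\E X\ge u)\le\exp(-2u^2/(tc^2))$ for all $u\ge0$.

\begin{proof}
For fixed $\z$, let $X=\|G_t(\z)-G(\z)\|$. Changing one order changes $X$ by at most $2\bar a/t$, and $\E X\le(\E X^2)^{1/2}\le\bar a/\sqrt t$. Hence $\prob(X>\bar a/\sqrt t+u)\le\exp(-tu^2/(2\bar a^2))$. Apply this with $u+\eta\|\z-\p^*\|$ in place of $u$, and sum over $\z$:
$$\prob\Big(\xi_t>\frac{\bar a}{\sqrt t}+u\Big)\le\exp\Big(-\frac{tu^2}{2\bar a^2}\Big)\sum_{\z\in t^{-1/2}\mathbb Z^m}\exp\Big(-\frac{t\eta^2\|\z-\p^*\|^2}{2\bar a^2}\Big)\le A^m\exp\Big(-\frac{tu^2}{2\bar a^2}\Big).$$
For the last step, the sum factors into the $m$ sums $\sum_{j\in\mathbb Z}\exp(-\eta^2(j-\sqrt t\,p_i^*)^2/(2\bar a^2))$. The sum of a nonnegative unimodal function over $\mathbb Z$ is at most its maximum plus its integral, so each factor is at most $A$. Integrating the tail bound,
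$$\E\Big[\big((\xi_t-\bar a/\sqrt t)^+\big)^2\Big]\le\int_0^\infty\min\Big\{1,\,A^m\exp\Big(-\frac{tv}{2\bar a^2}\Big)\Big\}\,dv=\frac{2\bar a^2}{t}(1+m\log A).$$
The claim follows from $(\alpha+\beta)^2\le2\alpha^2+2\beta^2$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:dual}}

\begin{proof}
Take $\eta=\kappa^2/(32L)\le\kappa/4$ in Proposition~\ref{prop:noise}, and let $\q,\z$ be as in Proposition~\ref{prop:mid}. By the definition of $\xi_t$,
$$\|G_t(\z)-G(\z)\|\le\eta\|\z-\q\|+\eta\|\q-\p^*\|+\xi_t .$$
The second inequality of Proposition~\ref{prop:mid} thus gives $\frac\kappa2\|\z-\q\|\le L\omega_t+2\eta\|\q-\p^*\|+2\xi_t$. The first inequality and $\kappa\le L$ then give
$$\|\p-\q\|\le\frac{8\eta}{\kappa}\|\q-\p^*\|+\frac{5L\omega_t+8\xi_t}{\kappa}.$$
This is \eqref{eq:dual} with $\zeta_t=(5L\omega_t+8\xi_t)/\kappa$. The bound on $\E\zeta_t^2$ follows from $\omega_t^2=4m/t$ and Proposition~\ref{prop:noise}. For the last claim, take $t=n$, $\y=\Dd$ and $\w=\bm0$. In that case we have used only Proposition~\ref{prop:basic}(a,b) at $\y=\Dd$.
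\end{proof}

\section{Proof for the Regret Upper Bound}

\subsection{Proof of Theorem~\ref{thm:upper}}

\begin{proof}
Weak duality and the definition of $\Bb_\tau$ give
$$R_n^*\le n\Dd^\top\p^*+\sum_{t=1}^n(r_t-\Aa_t^\top\p^*)^+,\qquad\sum_{t=1}^\tau r_tx_t=\sum_{t=1}^\tau(r_t-\Aa_t^\top\p^*)x_t+(n\Dd-\Bb_\tau)^\top\p^* .$$
Writing $x_t^\circ=I(r_t>\Aa_t^\top\p^*)$ and subtracting,
\begin{equation}\label{eq:decomp}
R_n^*-R_n(\bm\pi)\le\sum_{t=1}^\tau(r_t-\Aa_t^\top\p^*)(x_t^\circ-x_t)+\sum_{t=\tau+1}^n\big[(r_t-\Aa_t^\top\p^*)^+-r_tx_t\big]+\Bb_\tau^\top\p^* .
\end{equation}

The event $\{t\le\tau\}$ is determined by $\Hh_{t-1}$. On it, \eqref{eq:free} gives $(r_t-\Aa_t^\top\p_t)(x_t^\circ-x_t)\le0$. So the $t$-th term of the first sum is at most $(\p_t-\p^*)^\top\Aa_t(x_t^\circ-x_t)$. By Proposition~\ref{prop:basic}(a), the conditional expectation of this bound is
$$(\p_t-\p^*)^\top\big(G(\p^*)-G(\p_t)\big)\le L\|\p_t-\p^*\|^2 .$$

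By Lemma~\ref{lem:minty}, $\Dd^\top\p^*\le\bar r$ and $\|\p^*\|\le\bar r/\underline d$. Each term of the second sum is therefore at most $2\bar r+\bar a\bar r/\underline d$. Finally, \eqref{eq:split}, $\w_\tau^\top\p^*=0$ and $\|\e_\tau\|\le1+\|\e_\tau\|^2$ give
$$\Bb_\tau^\top\p^*=(n-\tau)(\Dd+\e_\tau)^\top\p^*\le\bar r(n-\tau)+\frac{\bar r}{\underline d}\,(n-\tau+V_\tau).$$
Taking expectations in \eqref{eq:decomp} completes the proof.
\end{proof}

\section{Regret Analysis for the Algorithm}

\subsection{Proof of Proposition~\ref{prop:drift}}

\begin{proof}
Work on $\{t<\tau\}$. Let $k=n-t-1\ge1$, $\y=\Dd+\e_t\in\Omega_d$ and $\q=\p^*(\y)$. By \eqref{eq:split} and Proposition~\ref{prop:basic}(c,d),
$$\Dd_t=\y+\w_t,\qquad\w_t^\top\q=0,\qquad\|\q-\p^*\|\le\|\e_t\|/\kappa .$$
Theorem~\ref{thm:dual} therefore applies to $\p_{t+1}$ when $t\ge1$, and gives
\begin{equation}\label{eq:track}
\|\p_{t+1}-\q\|\le\frac{\|\e_t\|}{4L}+\zeta_t .
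\end{equation}
This also holds for $t=0$, where $\p_1=\bm0$ and $\|\q\|\le\zeta_0$. The triangle inequality and $\kappa\le L$ give \eqref{eq:price}.

Next, let $\bm g=G(\q)-\Aa_{t+1}x_{t+1}$, so that $\|\bm g\|\le2\bar a$. The capacity update is $\Dd_{t+1}=\Dd_t+(\Dd_t-\Aa_{t+1}x_{t+1})/k$, and $\Dd_t=G(\q)+\s(\y)+\w_t$. Hence
$$\Dd_{t+1}-\Dd=\e_t+\frac{\bm g}{k}+\Big[\w_t+\frac{\s(\y)+\w_t}{k}\Big].$$
The bracket lies in $\K$ by Proposition~\ref{prop:basic}(d). Since $\|\e_{t+1}\|$ is the distance from the left side to $\K$,
$$V_{t+1}\le k\Big\|\e_t+\frac{\bm g}{k}\Big\|^2\le V_t-\|\e_t\|^2+2\e_t^\top\bm g+\frac{4\bar a^2}{k}.$$
By \eqref{eq:free}, $\E[\bm g\mid\Hh_t]=G(\q)-G(\p_{t+1})$. By Proposition~\ref{prop:basic}(a) and \eqref{eq:track}, this vector has norm at most $\frac14\|\e_t\|+L\zeta_t$. Thus
$$2\e_t^\top\E[\bm g\mid\Hh_t]\le\tfrac12\|\e_t\|^2+2L\zeta_t\|\e_t\|\le\tfrac34\|\e_t\|^2+4L^2\zeta_t^2,$$
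which proves \eqref{eq:drift}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

\begin{proof}
Fix $\mathcal P\in\Xi$. Below, $O(\cdot)$ hides only the parameters listed in the theorem. By Theorem~\ref{thm:dual}, $\sum_{t=0}^{n-2}\E\zeta_t^2=O(m\log n)$. Multiply \eqref{eq:drift} by $I(t<\tau)$, take expectations, and sum over $0\le t\le n-2$. Since $V_0=0$ and $\tau\le n-1$,
$$\E V_\tau+\frac14\,\E\sum_{t=0}^{\tau-1}\|\e_t\|^2\le\sum_{t=0}^{n-2}\Big(4L^2\,\E\zeta_t^2+\frac{4\bar a^2}{n-t-1}\Big)=O(m\log n).$$
It follows from \eqref{eq:tau} that $\E[n-\tau]=O(m\log n)$, and from \eqref{eq:price} that $\E\sum_{t<\tau}\|\p_{t+1}-\p^*\|^2=O(m\log n)$. Substituting these bounds into Theorem~\ref{thm:upper} and taking the supremum over $\mathcal P\in\Xi$ completes the proof.
\end{proof}

\end{document}
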